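\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,titlesec}
\usepackage[margin=1in]{geometry}
\titleformat{\section}{\normalsize\centering}{\thesection.}{1em}{}
\titleformat{\subsection}{\normalsize\centering}{\thesubsection.}{1em}{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bd}{\bm{\delta}}
\newcommand{\lift}{\mathrm{lift}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\claim}[1]{\medskip\noindent{\em Claim #1.}}
\newcommand{\pf}{\medskip\noindent{\em Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}
\title{\large\bf MOUSE LIMITS AND THE CARDINALS BELOW $\bd^1_5$}
\author{Claude}
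\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Assume $\sf AD$. Let $b_{2n+1,m}$ be the supremum of the direct limit images of those ordinals below the least Woodin cardinal of some $M_{2n+1}(x)$ that are definable from $m$ uniform indiscernibles. Hjorth proved that $b_{1,m}=\aleph_{m+2}$. Computing $b_{2n+1,m}$ for $n\ge 1$ has been open, and Sargsyan conjectured that $b_{2n+1,0}=\bd^1_{2n+2}$. We show that the conjecture fails for every $n\geq 1$, and that $b_{3,m}=\aleph_{\omega^{\omega^{m+1}}+1}$ for all $m$.
\end{abstract}

\section{INTRODUCTION}

Under the Axiom of Determinacy, there are two ways to analyze the cardinals below the projective ordinals. The first, due to Martin, Kunen and Jackson, represents them as ultrapowers; it led to Jackson's theorem that $\bd^1_5=\aleph_{\omega^{\omega^\omega}+1}$ (\cite{J99}). The second, due to Steel and Woodin, represents them as points in direct limits of mice. One would like to know how the two pictures fit together.

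We work throughout in $\sf ZF+DC+AD$, and all pointclasses are boldface. Let $M_k(x)$ be the minimal proper class mouse over $x$ with $k$ Woodin cardinals, so that $M_0(x)=L[x]$. Let $s_m=(\omega_1,\dots,\omega_m)$ list the first $m$ uniform indiscernibles. Following \cite{Lev}, let $\Gamma_{k+1,m}$ consist of the sets
\[
\{y\mid M_k(x,y)\vDash\psi(x,y,s_m)\},
\]
where $x$ is a real and $\psi$ is a formula. Let $a_{k,m}$ be the supremum of the lengths of the prewellorders in $\Gamma_{k,m}$. Let $\pi_x$ map $M_{2n+1}(x)$ into the direct limit of its countable nondropping iterates by trees below its least Woodin cardinal. Then $b_{2n+1,m}$ is the supremum of the $\pi_x(\zeta)$, where $x\in\R$, and $\zeta$ is below that Woodin cardinal and definable over $M_{2n+1}(x)$ from $s_m$. Here is what was known.

\begin{theorem}[\cite{Hj}, \cite{Sar}, \cite{Lev}]\label{known}\
\begin{enumerate}
\item (Hjorth) $a_{1,m}=b_{1,m}=\aleph_{m+2}$.
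\item (Sargsyan) Each $b_{2n+1,m}$ is a cardinal, and $(\sup_m b_{2n+1,m})^+=\bd^1_{2n+3}$.\footnote{The definitions in \cite{Sar} differ slightly. We use those of \cite{Lev}, where this result and the conjecture below are restated for them.}
\item (Levinson) $a_{2n+1,m}\le b_{2n+1,m}$.
\end{enumerate}
\end{theorem}

In particular $b_{1,0}=\bd^1_2$. Sargsyan conjectured in \cite{Sar} that $b_{2n+1,0}=\bd^1_{2n+2}$ for all $n$. The conjecture, and the problem of computing $b_{2n+1,m}$ for $n\geq 1$, are listed as open in \cite[\S4]{Lev}. We settle the conjecture, and solve the problem for $n=1$.

\begin{theorem}\label{refute}
For every $n\ge1$, $b_{2n+1,0}>\bd^1_{2n+2}$.
\end{theorem}

\begin{theorem}\label{main}
For every $m<\omega$, $b_{3,m}=\aleph_{\omega^{\omega^{m+1}}+1}$.
\end{theorem}

Thus $b_{3,0}$ is not $\bd^1_4=\aleph_{\omega+2}$ but $\aleph_{\omega^\omega+1}$, the largest regular cardinal below $\bd^1_5$. For $n\ge2$ we obtain lower bounds only (Theorem \ref{lower}).

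The proof of the lower bounds resembles the device that drives the proof of the condensation theorem of Steel and Trang \cite{ST}, and that goes back to Steel \cite{St22}. There, strategies are not compared with one another. Each is run into a single background construction that does not move, and they are compared where they arrive. We do the same with strategies in Martin's partition games. Inside $M_{2n-1}(d)$ we build one play that absorbs all the relevant strategies recursive in $d$, and we compare strategies by their answers to it. The condensation theorem itself is not used.

The upper bound approximates $\Gamma_{3,m}$ sets along a measure on $\bd^1_3$. Several ingredients are due to others. Lemmas \ref{cone} and \ref{game} are level-by-level forms of the equivalence between mice and game quantifiers due to Martin, Woodin and Neeman (\cite{Ma}, \cite{Ne}). Lemma \ref{equal} uses the method of \cite{Hj} and \cite{Sar}. Lemma \ref{ranks} is an argument of Zhu \cite{Zhu}, built on one of Kechris and Woodin \cite{KW}. Lemma \ref{approx} is modelled on the analysis of difference hierarchies in \cite{Ma}. Letting a player in Martin's game produce an extra real is a device of Chan and Jackson (see \cite{Ch}). The values of the ultrapowers that occur were computed by Jackson and Khafizov \cite{JK}.

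\section{MICE AND MEASURES}

\subsection{Truth in mice}

We use the theory of the $M_k(x)$ from \cite{St95} and \cite{St10}. An {\em iterate} of $M_{k+1}(y)$ is a nondropping iterate by a countable iteration below the least Woodin cardinal. We write $\delta^P$ for the least Woodin cardinal of $P$. The iteration maps fix $s_m$. Recall that $\Sigma^1_{k+1}\subseteq\Gamma_{k,m}\subseteq\Delta^1_{k+2}$ for $k\ge1$. We usually suppress fixed real parameters.

\begin{fact}\label{rebuild}
For all $k,m$ and $\psi$ there is a formula $\psi^*$ with the following property. Let $N$ be $M_k(y)$, or $P[g]$ for some iterate $P$ of $M_{k+1}(y)$ and $P$-generic $g\subseteq\Col(\omega,\delta^P)$. Let $a\in N$ be a real, or a premouse of size at most $\omega_1$ in $N$, and let $q\in a$. Then
\[
M_k(a)\vDash\psi(a,q,s_m)\iff N\vDash\psi^*(a,q,s_m).
\]
\end{fact}

Here $P[g]$ has a predicate for the extender sequence of $P$. The formula $\psi^*$ evaluates $\psi$ in the first proper class model with $k$ Woodin cardinals given by the backgrounded construction of $N$ over $a$. That model and $M_k(a)$ have a common iterate. See \cite[\S2]{Lev}.

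It follows that $\Gamma_{k+1,m}$ is closed under Boolean operations, number quantifiers, arithmetical substitutions, and quantification over the reals of $M_k(y)$. Cones are Turing cones of reals.

\begin{lemma}\label{cone}
Let $R\in\Gamma_{k+1,m}$, and suppose that for each $y$, $R(y,d)$ holds on a cone of $d$ or fails on a cone of $d$. Then the set of $y$ for which it holds on a cone is in $\Gamma_{k+2,m}$.
\end{lemma}

\begin{proof}
Given $y$, let $z$ be the base of a cone on which $R(y,\cdot)$ is constant. By Woodin's genericity iteration, there are $P$ and $g$ as in \ref{rebuild} with $z\in P[g]$. Use \ref{rebuild} to interpret $R$ in $P[g]$. Since $z\in P[g]$, the statement ``$R(y,\cdot)$ holds on a cone'' holds in $P[g]$ iff it is true. By homogeneity and the elementarity of the iteration map, it is true iff it is forced over $M_{k+1}(y)$ by the collapse of the least Woodin cardinal.
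\end{proof}

\subsection{Coiterations inside a mouse}

Fix $k$ and $y$. Call a passive $y$-premouse $S$ {\em suitable} iff in $M_k(S)$, $o(S)$ is Woodin and all bounded subsets of $o(S)$ belong to $S$. If $S$ is not suitable, let $Q(S)$ be the first level of $M_k(S)$ over which a counterexample is definable. The following is standard.

\begin{fact}\label{suit}
Let $P$ be an iterate of $M_{k+1}(y)$, and $\T$ a countable normal tree on $P|\delta^P$ by its strategy.
\begin{itemize}
\item[(a)] An initial segment $S$ of $\M^\T_\alpha$ is suitable iff $S=\M^\T_\alpha$ and the branch to $\alpha$ does not drop. In that case $M_k(S)$, regarded as a $y$-premouse, is the corresponding iterate of $P$.
\item[(b)] If $\T$ has limit length and $\M(\T)$ is not suitable, then the strategy picks the unique cofinal branch whose $Q$-structure is $Q(\M(\T))$.
\end{itemize}
\end{fact}

Let $z$ code $y$ and two countable $y$-premice $W,W'$. By \ref{rebuild}, the model $N=M_k(z)$ can decide suitability and compute $Q(S)$. The {\em internal coiteration} of $W$ and $W'$ is formed in $N$ by removing least disagreements. At a limit stage with common part $S$, we stop and output $S$ if $S$ is suitable. Otherwise, each side whose tree has limit length takes the unique cofinal branch with $Q$-structure $Q(S)$. A side is {\em at fault} if it has no unique such branch, or reaches an illfounded model, or reaches a nondropping model that is not suitable. We stop at the first fault. If the last models become lined up without fault, then as usual one of them is nondropping and an initial segment of the other, and we output it.

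The proof of the comparison lemma, run in $N$, shows that we stop by stage $\omega_1^N$. Any output is suitable. The branch in \ref{suit}(b) belongs to $N$ by absoluteness and uniqueness. So \ref{suit} gives:
\begin{itemize}
\item[$(*)$] A side that starts from $P|\delta^P$, for $P$ an iterate of $M_{k+1}(y)$, is never at fault. If there is such a side and the output is $S$, then $M_k(S)$ is the iterate of $P$ given by that side's tree, together with the correct last branch if the tree has limit length.
\end{itemize}

For $A\subseteq\R\times\R$, let $\Game A$ be the set of $y$ such that I wins the game with payoff $A_y$.

\begin{lemma}\label{game}
$\Gamma_{k+2,m}\subseteq\Game\Gamma_{k+1,m}$.
\end{lemma}

\begin{proof}
Fix $\psi$. Given $y$, the two players play codes for $y$-premice, which are then coiterated internally. A player who does not code a $y$-premouse is at fault. Player I wins iff II alone is at fault, or there is an output $S$ and the $y$-premouse $M_k(S)$ satisfies $\psi(y,s_m)$. The payoff is in $\Gamma_{k+1,m}$ by \ref{rebuild}. Let $M=M_{k+1}(y)$. By $(*)$, playing $M|\delta^M$ wins for I if $M\vDash\psi(y,s_m)$, and wins for II otherwise.
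\end{proof}

Let $\zeta<\delta^{M_3(x)}$ be definable over $M_3(x)$ from $s_m$. Its image $\zeta^P$ in an iterate $P$ has the same definition. A {\em $\zeta$-code} is a real coding some $(P|\delta^P,\zeta^P,a)$, where $P$ is an iterate of $M_3(x)$ and $a<\zeta^P$. Its {\em value} is the image of $a$ in the direct limit. The values are exactly the ordinals below $\pi_x(\zeta)$.

\begin{lemma}\label{equal}
There is an $R\in\Gamma_{3,m}$ such that for all $\zeta$-codes $y,y'$, $R(y,y')$ holds iff $y$ and $y'$ have the same value.
\end{lemma}

\begin{proof}
Let $y,y'$ come from $(P,a)$ and $(P',a')$. In $N=M_2(x,y,y')$, coiterate $P|\delta^P$ and $P'|\delta^{P'}$ internally. By $(*)$ there is an output $S$, and $P^*=M_2(S)$ is a common iterate of $P$ and $P'$. The values agree iff $a$ and $a'$ have the same image in $P^*$. So it is enough to define the image of $a$ in $N$, uniformly, from $s_m$.

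This is trivial if the tree $\T$ on the $P$ side has a last model. Otherwise, let $b$ be its correct branch. By \ref{rebuild}, $N$ can define $\zeta^{P^*}$. By $\Sigma^1_1$ absoluteness, after collapsing $\T$ over $N$ there is a nondropping cofinal branch $c$ with $i_c(\zeta^P)=\zeta^{P^*}$. Take any such $c$. If $c\ne b$, then by the zipper argument (\cite[\S6]{St10}), any ordinal below $\delta(\T)$ in the ranges of both $i_b$ and $i_c$ is below all critical points used on $b$ or $c$ after they split. Hence $i_c$ and $i_b$ agree on $\zeta^P$, and $i_c(a)$ is the required image.
\end{proof}

\subsection{Measures}

A {\em measure} is a countably complete ultrafilter, and $j_\mu(\delta)$ is the order type of the ultrapower of $\delta$ by $\mu$. See \cite{J10} and \cite{Mo} for the material in this subsection.

Let $\delta=\bd^1_{2n+1}$. Then $\delta$ is regular, and the ranks of the wellfounded $\Sigma^1_{2n+1}$ relations are below $\delta$ and cofinal in it. Fix a complete $\Pi^1_{2n+1}$ set $K$, with a $\Pi^1_{2n+1}$-norm $|\cdot|_K$ onto $\delta$. A {\em norm} on another $\Pi^1_{2n+1}$ set will mean the pullback $\varphi$ of $|\cdot|_K$ under a continuous reduction, with value $\infty$ off the set. It is bounded on every $\Sigma^1_{2n+1}$ subset of the set. For $v\in K$, the relation $\varphi(u)<|v|_K$ is $\Delta^1_{2n+1}$ uniformly in $v$.

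A function $f\colon\xi\to\delta$ has {\em correct type} iff it is increasing, everywhere discontinuous, and of uniform cofinality $\omega$. By Jackson's theorem, $\delta$ has the strong partition property. So for $0<\xi<\delta$ there is a measure $W^\xi$ on such functions, generated by the sets $\{f\mid\mathrm{ran}(f)\subseteq C\}$ for $C$ club in $\delta$. The measure $W^1$ is the $\omega$-club measure, which is normal, so $j_{W^1}(\delta)\ge\delta^+=\bd^1_{2n+2}$.

For the rest of this subsection $\delta=\bd^1_3$. If $\nu$ is a measure on $\xi<\delta$, then $\lift(\nu)$ is the measure on $\delta$ obtained by pushing $W^\xi$ forward under $f\mapsto[\hat f]_\nu$. Here $\hat f(\alpha)=\sup f``\alpha$ for limit $\alpha$, and $\hat f(\alpha)=f(\alpha)$ otherwise.\footnote{Our arguments are unchanged if one uses $f$ in place of $\hat f$.}

Let $\mu_r$ be the $r$-fold product of the club measure on $\omega_1$, so that $j_{\mu_r}(\omega_1)=\omega_{r+1}$. Order the increasing $r$-tuples of countable ordinals by comparing $(\alpha_r,\alpha_1,\dots,\alpha_{r-1})$ lexicographically. Jackson's measure $S^r_1$ on $\omega_{r+1}$ is generated by the sets of $[g]_{\mu_r}$, where $g$ has correct type with respect to this order and maps into a given club. It gives measure zero to every set of size less than $\omega_{r+1}$.\footnote{For $r=1$ it is the $\omega$-club measure on $\omega_2$. Let $r\geq2$, let $C$ be club, and let $g\colon\omega_1\to\omega_1$ with $g(\alpha)>\alpha$. Given $h(\vec\alpha)<g(\alpha_r)$, form the ordinal $\beta$ with digits $1,\alpha_1,\dots,\alpha_{r-2},h(\vec\alpha),\alpha_{r-1}$ in base $g(\alpha_r)$, and take the $\omega(\beta+1)$-th element of $C$. On a club this function of $\vec\alpha$ has correct type. So the set determined by $C$ has order type at least $[\vec\alpha\mapsto g(\alpha_r)]_{\mu_r}$, and these ordinals are cofinal in $\omega_{r+1}$.}

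\begin{fact}[Jackson--Khafizov \cite{JK}; see also \cite{J99}, \cite{JL}]\label{values}
For $r\ge0$ and $k\geq1$ there is a measure $\nu$ on the ordinal $(\omega_{r+1})^k$ such that
\[
j_{\lift(\nu)}(\bd^1_3)=\aleph_{\omega+\omega^{\omega^r\cdot k}+1}.
\]
When $r\ge1$ and $k=1$, one can take $\nu=S^r_1$.
\end{fact}

\begin{fact}[Kechris--Martin \cite{KM}, Harrington--Kechris \cite{HK}]\label{closure}
$\Sigma^1_3$ is closed under wellordered unions and intersections of length less than $\bd^1_3$.
\end{fact}

Consequently, if $\nu$ is $\mu_r$ or $S^r_1$ and each $Z_\alpha$ is $\Sigma^1_3$, then so is $\{u\mid u\in Z_\alpha\text{ for $\nu$-a.e.\ }\alpha\}$. For the clubs of Silver indiscernibles give $\nu$ a base $\{B_c\mid c\in\R\}$ such that each $\{c\mid\alpha\in B_c\}$ is $\Delta^1_3$, and the set in question is defined by $\exists c\,\forall\alpha\,(\alpha\in B_c\Rightarrow u\in Z_\alpha)$.

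\begin{fact}[Jackson \cite{J99}]\label{coding}
There is a map $x\mapsto f_x$ from reals to partial functions $\bd^1_3\to\bd^1_3$ such that
\begin{itemize}
\item[(a)] every total function is some $f_x$,
\item[(b)] each set $\{x\mid f_x(\alpha)=\beta\}$ is $\Delta^1_3$, and
\item[(c)] if $X$ is $\Sigma^1_3$ and $f_x(\alpha)$ is defined for all $x\in X$, then $\sup_{x\in X}f_x(\alpha)<\bd^1_3$.
\end{itemize}
\end{fact}

This is the coding from which the strong partition property of $\bd^1_3$ is derived.

\section{COMPARING STRATEGIES AGAINST A BACKGROUND PLAY}

\begin{theorem}\label{lower}
Let $n\geq1$ and $0<\xi<a_{2n-1,m}$. Then $j_{W^\xi}(\bd^1_{2n+1})<a_{2n+1,m}$.
\end{theorem}

\begin{proof}
Write $\delta=\bd^1_{2n+1}$ and $\Sigma=\Sigma^1_{2n+1}$. Fix a prewellorder of $\R$ in $\Gamma_{2n-1,m}$ of length $\omega\xi$, with rank function $|\cdot|$. It is $\Delta^1_{2n+1}$. Let $U\subseteq\R^4$ be a good universal $\Sigma$ set, so that the recursion theorem applies. For $x\in\R$ and $\alpha<\omega\xi$, let $x_\alpha$ be the disjoint sum of the relations $U(x,u,\cdot,\cdot)$ with $|u|=\alpha$. This relation is in $\Sigma$. If it is wellfounded, let $\|x_\alpha\|<\delta$ be its rank.

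Let $h$ map the functions $\xi\to\delta$ into $\delta$. In the game $G_h$, I plays $x$ and II plays $(x',y)$. If there is a least $\alpha$ such that $x_\alpha$ or $x'_\alpha$ is illfounded, then II wins iff $x_\alpha$ is illfounded. Otherwise the {\em outcome} of the run is the function
\[
f(\alpha)=\sup_{i<\omega}\max(\|x_{\omega\alpha+i}\|,\|x'_{\omega\alpha+i}\|)\qquad(\alpha<\xi),
\]
and II wins iff $y\in K$ and $|y|_K=h(f)$.

\claim{1} II has a winning strategy in $G_h$.

\pf Suppose $\tau$ wins for I. By the recursion theorem, choose $x'$ such that for each $u$, $U(x',u,\cdot,\cdot)$ is the disjoint sum over all reals $y$ of the relations $\tau(x',y)_{|u|}$. If $x'_\beta$ is wellfounded for all $\beta<\alpha$, then each $\tau(x',y)_\alpha$ is wellfounded, since $\tau$ wins. So $x'_\alpha$ is wellfounded, and $\|x'_\alpha\|\ge\|\tau(x',y)_\alpha\|$ for all $y$. Thus the run of $(x',y)$ against $\tau$ has an outcome $f$ that does not depend on $y$. Now II defeats $\tau$ by choosing $y\in K$ with $|y|_K=h(f)$. \epf

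A {\em response} is a continuous function $\sigma\colon x\mapsto(x',y)$. We write $x'=\sigma^0(x)$ and $y=\sigma^1(x)$, and identify $\sigma$ with a real coding it. Call $\sigma$ {\em legal at $x$} iff for all $\alpha$, if $x_\beta$ is wellfounded for all $\beta\le\alpha$, then $\sigma^0(x)_\alpha$ is wellfounded. A winning strategy for II in any $G_h$ is legal at every real.

\claim{2} The relation ``$\sigma$ is legal at $x$'' is in $\Gamma_{2n,m}$.

\pf There is a $\Pi^1_{2n}$ relation $B$ such that $U(x,u,\cdot,\cdot)$ is illfounded iff $\exists t\,B(x,u,t)$. Consider the statement
\[
\forall u',t'\le_Td\ \bigl[B(\sigma^0(x),u',t')\Rightarrow\exists u,t\le_Td\ (B(x,u,t)\wedge|u|\le|u'|)\bigr].
\]
It is in $\Gamma_{2n-1,m}$. It is equivalent to legality once $d$ computes witnesses for the least illfounded positions of $x$ and of $\sigma^0(x)$, where these exist. Apply Lemma \ref{cone}. \epf

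We now build the background play. For $d\in\R$, let $X_d$ be the set of $e$ such that $\{e\}^d$ codes a response $\sigma_e$ that is legal at every real of $M_{2n-1}(d)$. By Claim 2 and \ref{rebuild}, $X_d$ is uniformly definable over $M_{2n-1}(d)$ from $s_m$, and so belongs to that model. By the recursion theorem there is a real $p=p^d$, uniformly recursive in $(d,X_d)$, such that for every $u$, $U(p,u,\cdot,\cdot)$ is the disjoint sum of the relations
\[
p_\beta\quad\text{and}\quad\sigma^0_e(p)_\beta\qquad(\beta<|u|,\ e\in X_d),
\]
with one new point on top.

Since $p\in M_{2n-1}(d)$, each $\sigma_e$ with $e\in X_d$ is legal at $p$. So by induction on $\alpha$, all the $p_\alpha$ and $\sigma_e^0(p)_\alpha$ are wellfounded. Moreover $\|p_\alpha\|$ exceeds both $\|p_\beta\|$ and $\|\sigma_e^0(p)_\beta\|$ whenever $\beta<\alpha$. Put
\[
f_d(\alpha)=\sup_{i<\omega}\|p_{\omega\alpha+i}\|.
\]
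Then $f_d$ has correct type. The background does not move: for every $e\in X_d$, the run of $p$ against $\sigma_e$ has outcome $f_d$. In particular,
\begin{equation}\label{answer}
\text{if $\sigma\le_Td$ wins $G_h$ for II, then } |\sigma^1(p^d)|_K=h(f_d).
\end{equation}

\claim{3} If $C\subseteq\delta$ is club, then $\mathrm{ran}(f_d)\subseteq C$ for a cone of $d$.

\pf Let I and II play indices of $\Sigma$ relations. II wins iff I's relation is illfounded, or both are wellfounded and some element of $C$ is above the rank of I's and below the rank of II's. A winning strategy for I would produce a $\Sigma^1_1$ set of indices of wellfounded relations. Their ranks would be bounded, and II could defeat it. So II has a winning strategy. Applying it to an index of $x_{|u|}$, uniformly in $x$ and $u$, we get a response $\sigma$ such that whenever $x_\alpha$ is wellfounded, so is $\sigma^0(x)_\alpha$, and $C$ meets the interval $(\|x_\alpha\|,\|\sigma^0(x)_\alpha\|)$. This $\sigma$ is legal everywhere. If $\sigma\le_Td$, then $C$ meets each interval $(\|p^d_\alpha\|,\|p^d_{\alpha+1}\|)$, so $f_d$ maps into $C$. \epf

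For $\sigma,d\in\R$, let $v(\sigma,d)=|\sigma^1(p^d)|_K$ if $\sigma$ is a response and $\sigma^1(p^d)\in K$, and let $v(\sigma,d)=0$ otherwise. Let
\[
F_\sigma(d)=\min\{v(\sigma,d')\mid d'\equiv_Td\},
\]
and put $\sigma\preceq\tau$ iff $F_\sigma(d)\le F_\tau(d)$ on a cone. By Turing determinacy and $\sf DC$, $\preceq$ is a prewellorder. The relation $F_\sigma(d)\le F_\tau(d)$ is in $\Gamma_{2n,m}$ by \ref{rebuild}, so $\preceq$ is in $\Gamma_{2n+1,m}$ by Lemma \ref{cone}.

Suppose $\sigma$ and $\sigma'$ win $G_h$ and $G_{h'}$ for II. If $[h]_{W^\xi}<[h']_{W^\xi}$, then by (\ref{answer}) and Claim 3, $v(\sigma,d)<v(\sigma',d)$ on a cone, so $\sigma\prec\sigma'$. Likewise, if $[h]_{W^\xi}=[h']_{W^\xi}$ then $\sigma$ and $\sigma'$ have the same $\preceq$-rank. By Claim 1, $\preceq$ has length at least $j_{W^\xi}(\delta)$. Adding a point on top gives the strict inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{refute}]
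Take $\xi=1$ and $m=0$. Then $\bd^1_{2n+2}\le j_{W^1}(\bd^1_{2n+1})<a_{2n+1,0}\le b_{2n+1,0}$.
\end{proof}

\begin{corollary}\label{lower3}
$a_{3,m}>\aleph_{\omega^{\omega^{m+1}}}$, and $b_{3,m}\ge\aleph_{\omega^{\omega^{m+1}}+1}$.
\end{corollary}

\begin{proof}
Let $\xi=\sup_k(\omega_{m+1})^k$. Then $\xi<\omega_{m+2}=a_{1,m}$. The measure $W^\xi$ projects to the lift of every measure on $(\omega_{m+1})^k$. So by \ref{values},
\[
j_{W^\xi}(\bd^1_3)\ge\sup_k\aleph_{\omega+\omega^{\omega^m\cdot k}+1}=\aleph_{\omega^{\omega^{m+1}}}.
\]
Now apply Theorem \ref{lower}, and parts 2 and 3 of Theorem \ref{known}.
\end{proof}

\section{THE UPPER BOUND}

Fix $m$. In this section we write
\[
\delta=\bd^1_3,\qquad\lambda=\omega_{m+2},\qquad\nu=S^{m+1}_1,\qquad\mu=\lift(\nu),\qquad\theta=j_\mu(\delta).
\]
By \ref{values}, $\theta=\aleph_{\omega^{\omega^{m+1}}+1}$. We must show that $b_{3,m}\le\theta$. By Lemma \ref{game}, $\Gamma_{3,m}\subseteq\Game\Game\Gamma_{1,m}$. We remove the two game quantifiers one at a time.

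\begin{lemma}\label{ranks}
Let $A\in\Game\Gamma_{1,m}$. There are $r_0,r_1\colon\R\to\lambda+1$ such that
\begin{itemize}
\item[(a)] $r_0(u)<r_1(u)$ if $u\in A$, and $r_1(u)<r_0(u)$ if $u\notin A$, and
\item[(b)] $\{u\mid r_i(u)\le\alpha\}$ is $\Sigma^1_3$ for all $i<2$ and $\alpha<\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $A=\Game D$, where $(u,x)\in D$ iff $L[u,x]\vDash\psi(u,x,s_m)$. For an increasing tuple $t=(\vec\alpha,\eta)$ of $m+1$ countable ordinals, let $D^t$ be the Borel set defined by $L_\eta[u,x]\vDash\psi(u,x,\vec\alpha)$. For each $(u,x)$, the sets $D$ and $D^t$ agree at $(u,x)$ for $\mu_{m+1}$-a.e.\ $t$.

Put $z'<_{u,t}z$ iff $z\le_Tz'$, and every strategy recursive in $z$, for either player, is defeated in the game $D^t_u$ by a play recursive in $z'$. This relation is Borel. Call $z$ {\em $u$-stable} iff for no $t$ is there an infinite $<_{u,t}$-descending sequence starting at $z$. Stability is $\Pi^1_2$, and is preserved upward under $\le_T$.

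\claim{1} For every $u$ there is a $u$-stable real.

\pf Otherwise, let $t(z)$ be the least tuple witnessing that $z$ is not stable, in some fixed wellorder. A descending sequence for $t(z)$ starting at $z$ generates a Turing ideal $\mathcal I$. Every strategy in $\mathcal I$ for the game $D_u^{t(z)}$ is defeated by a play in $\mathcal I$. Also $t(z')=t(z)$ whenever $z\le_Tz'\in\mathcal I$.

Consider the game in which the players together produce $x$, and also play reals $c$ and $c'$ respectively, and I wins iff $x\in D_u^{t(x\oplus c\oplus c')}$. Let $z$ be a winning strategy for one of them, and take $\mathcal I$ as above. Let the opponent always use $z$ as the extra real. We obtain a strategy recursive in $z$ that wins $D_u^{t(z)}$ against all plays in $\mathcal I$, a contradiction. \epf

If $z$ is $u$-stable, then its $<_{u,t}$-rank is countable for every $t$, by the Kunen--Martin theorem. Let $r(u,z)<\lambda$ be the $\mu_{m+1}$-class of this function of $t$. For fixed $t$ and countable $\beta$, ``the $<_{u,t}$-rank of $z$ is at most $\beta$'' is $\Pi^1_1$. So by the remark after \ref{closure}, ``$z$ is $u$-stable and $r(u,z)\le\alpha$'' is $\Sigma^1_3$ for each $\alpha<\lambda$.

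\claim{2} If $z$ is $u$-stable and $r(u,z)$ is as small as possible, then $z$ computes a winning strategy in $D_u$.

\pf If not, let $z'\ge_Tz$ compute plays defeating all strategies recursive in $z$. Then $z'$ is stable, and $z'<_{u,t}z$ for almost every $t$. So $r(u,z')<r(u,z)$. \epf

Say that $z$ {\em favors I} iff some strategy for I recursive in $z$ wins $D_u$ against all strategies for II recursive in $z$. This is $\Delta^1_3$. Let $r_0(u)$ be the least $r(u,z)$ with $z$ stable and favoring I. Let $r_1(u)$ be the least $r(u,z)$ with $z$ stable and not favoring I. The value is $\lambda$ if there is no such $z$. Then (b) holds. Every $z$ as in Claim 2 favors I iff $u\in A$, and this gives (a).
\end{proof}

\begin{definition}
An {\em approximation} to $D\subseteq\R$ is a sequence $\langle(E^0_\eta,E^1_\eta)\mid\eta<\delta\rangle$ of pairs of disjoint $\Sigma^1_3$ sets such that each $y\in D$ lies in $E^0_\eta$ for $\mu$-a.e.\ $\eta$, and each $y\notin D$ lies in $E^1_\eta$ for $\mu$-a.e.\ $\eta$.
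\end{definition}

\begin{lemma}\label{approx}
Every $D\in\Gamma_{3,m}$ has an approximation.
\end{lemma}

\begin{proof}
Let $D=\Game A$ with $A\in\Game\Gamma_{1,m}$, and take $r_0,r_1$ for $A$ as in Lemma \ref{ranks}. Their argument is now a pair $u=(y,x)$, where $x$ is a run. Rename players I and II as $0$ and $1$, so that player $i$ wins the run iff $r_i(u)<r_{1-i}(u)$.

Let $w\mapsto|w|$ be the rank function of a $\Delta^1_3$ prewellorder of $\R$ of length $\lambda$. By \ref{closure}, the set $\{(u,w)\mid|w|<r_i(u)\}$ is $\Pi^1_3$. Let $\varphi_i$ be a norm on it. For $\beta<\delta$ put
\[
\ell_i(u,\beta)=\sup\{|w|+1\mid\varphi_i(u,w)<\beta\}.
\]
This is nondecreasing in $\beta$, and is at most $r_i(u)$. We have $\ell_i(u,\beta)\ge|w|$ iff
\[
\forall\alpha<|w|\ \exists w'\ (|w'|\ge\alpha\wedge\varphi_i(u,w')<\beta).
\]
By \ref{closure} this relation is $\Sigma^1_3$, uniformly in any $v\in K$ with $|v|_K=\beta$.

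Let $\sigma$ be a strategy for player $i$. Call $(\beta,\beta')$ a {\em bound} for $(y,\sigma)$ iff for every $u=(y,x)$ with $x$ a run by $\sigma$, and every $w$,
\[
\ell_i(u,\beta)\ge|w|\ \Rightarrow\ \varphi_{1-i}(u,w)<\beta'.
\]
The set of $(y,\sigma,v,v')$ such that $v,v'\in K$ and $(|v|_K,|v'|_K)$ is a bound for $(y,\sigma)$ is $\Pi^1_3$. Let $\chi_i$ be a norm on it. Call $\gamma<\delta$ {\em closed} for $(y,\sigma)$ iff
\[
\forall\beta<\gamma\ \exists v,v'\ \bigl(\chi_i(y,\sigma,v,v')<\gamma\wedge|v|_K\ge\beta\wedge|v'|_K<\gamma\bigr).
\]
For fixed $\gamma$ this is a $\Sigma^1_3$ property of $(y,\sigma)$, by \ref{closure}. It implies that $(\beta,\gamma)$ is a bound for every $\beta<\gamma$.

Suppose $\eta=[f]_\nu$ for an increasing $f\colon\lambda\to\delta$. Put $y\in E^i_\eta$ iff player $i$ has a strategy $\sigma$ such that $f(\alpha)$ is closed for $(y,\sigma)$ for $\nu$-a.e.\ $\alpha$. This does not depend on the choice of $f$, and it is $\Sigma^1_3$ by the remark after \ref{closure}. For all other $\eta$, let $E^i_\eta=\emptyset$.

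\claim{1} If player $i$ wins $A_y$, then $y\in E^i_\eta$ for $\mu$-a.e.\ $\eta$.

\pf Let $\sigma$ be winning, and fix $\beta$. If $u$ comes from a run by $\sigma$ and $\ell_i(u,\beta)\ge|w|$, then $|w|\le r_i(u)<r_{1-i}(u)$. These pairs $(u,w)$ form a $\Sigma^1_3$ set, so $\varphi_{1-i}$ is bounded on them. Thus every $\beta$ is the first term of some bound. Since $\delta$ is regular, there is a club $C$ of ordinals closed for $(y,\sigma)$. Finally, $\mu$-almost every $\eta$ is represented by an increasing function into $C$. \epf

\claim{2} $E^0_\eta\cap E^1_\eta=\emptyset$.

\pf Suppose $\eta=[f]_\nu$, and $\sigma_0,\sigma_1$ witness that $y$ is in both sets. Let $u=(y,x)$, where $x$ is the run of $\sigma_0$ against $\sigma_1$. Put
\[
\ell(\gamma)=\min(\ell_0(u,\gamma),\ell_1(u,\gamma))\le\min(r_0(u),r_1(u))<\lambda.
\]
The function $\ell\circ f$ takes fewer than $\lambda$ values. So the set of $\alpha$ at which it takes a value for the first time has size less than $\lambda$, and is $\nu$-null. Hence there are $\beta<\gamma$ such that $\ell(\beta)=\ell(\gamma)$, and $\gamma$ is closed for both $(y,\sigma_0)$ and $(y,\sigma_1)$.

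Choose $w$ with $|w|=\ell(\beta)$. For each $i$ we have $\ell_i(u,\beta)\ge|w|$, and $(\beta,\gamma)$ is a bound for $(y,\sigma_i)$. So $\varphi_{1-i}(u,w)<\gamma$, whence $\ell_{1-i}(u,\gamma)>|w|$. Therefore $\ell(\gamma)>\ell(\beta)$, a contradiction. \epf

The two claims prove the lemma.
\end{proof}

The next lemma says that a family of $\theta$ sets is complicated enough to decide any set with an approximation.

\begin{lemma}\label{tracks}
Let $\langle P_\alpha\mid\alpha<\theta\rangle$ be a sequence of nonempty sets of reals, and suppose $D$ has an approximation. Then there are $\alpha_0<\alpha_1<\theta$ and a continuous $c\colon\R\to\R$ that maps $D$ into $P_{\alpha_0}$ and $\R\setminus D$ into $P_{\alpha_1}$.
\end{lemma}

\begin{proof}
Let $\langle(E^0_\eta,E^1_\eta)\mid\eta<\delta\rangle$ be the approximation, and use the coding of \ref{coding}. Player I plays $(z,x^0,x^1)$, and II plays $(w,y)$. For $\alpha=\omega\eta+k$ with $k<\omega$, put
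\[
g(\alpha)=\begin{cases}\max(f_{x^0}(\alpha),f_{x^1}(\alpha))&\text{if }z\in E^1_\eta,\\ f_{x^0}(\alpha)&\text{otherwise.}\end{cases}
\]
This is undefined if a value it uses is undefined. If there is a least $\alpha$ at which $g$ or $f_w$ is undefined, then II wins iff $g(\alpha)$ is undefined. Otherwise let
\[
F(\eta)=\sup_{k<\omega}\max(g(\omega\eta+k),f_w(\omega\eta+k)),
\]
and let II win iff $y\in P_{[F]_\mu}$.

\claim{1} II has a winning strategy.

\pf Suppose $\tau$ wins for I. Fix $\alpha=\omega\eta+k$ and $\beta<\delta$. Consider the plays $(w,y)$ such that $f_w$ is defined and at most $\beta$ everywhere below $\alpha$. The replies of $\tau$ to them form a $\Sigma^1_3$ set $Y$, on which $g(\alpha)$ is defined. By \ref{coding}(c), $f_{x^0}(\alpha)$ is bounded on $Y$, and $f_{x^1}(\alpha)$ is bounded on the part of $Y$ where $z\in E^1_\eta$. So $g(\alpha)$ has a least bound $H(\alpha,\beta)<\delta$ on $Y$. Choose $w$ such that $f_w$ is total and $f_w(\alpha)\ge H(\alpha,\sup f_w``\alpha)$ for all $\alpha$. When II plays $(w,y)$ we have $g\le f_w$, so $F$ does not depend on $y$. Now II defeats $\tau$ by choosing $y\in P_{[F]_\mu}$. \epf

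Let $\sigma$ win for II. For $\alpha=\omega\eta+k$ and $\beta<\delta$, define two $\Sigma^1_3$ sets of plays for I.
\begin{itemize}
\item $X^0_{\alpha,\beta}$ consists of those such that $z\in E^0_\eta$, $f_{x^0}$ is defined and at most $\beta$ on $\alpha+1$, and $f_{x^1}$ is defined and at most $\beta$ on $\omega\eta$.
\item $X^1_{\alpha,\beta}$ consists of those such that $f_{x^0}$ and $f_{x^1}$ are both defined and at most $\beta$ on $\alpha+1$.
\end{itemize}
On either set $g$ is defined on $\alpha+1$; for the first, this uses $E^0_\eta\cap E^1_\eta=\emptyset$. So $f_w(\alpha)$ is defined for all replies of $\sigma$ to these plays, and has a least bound $H'(\alpha,\beta)<\delta$.

Define $f^0,f^1\colon\delta\to\delta$ by recursion on $\eta$. At stage $\eta$, choose first the values $f^0(\omega\eta+k)$ for $k<\omega$, and then the values $f^1(\omega\eta+k)$. Make each value larger than all those chosen before it, and arrange that
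\[
f^i(\alpha+1)>H'(\alpha,f^i(\alpha)).
\]
Let $F^i(\eta)=\sup_kf^i(\omega\eta+k)$ and $\alpha_i=[F^i]_\mu$. Then $\alpha_0<\alpha_1$. Fix codes $x^0,x^1$ for $f^0,f^1$, and let $c(z)$ be the real $y$ that $\sigma$ plays against $(z,x^0,x^1)$.

In this run $g$ is total, so $F$ is defined and $c(z)\in P_{[F]_\mu}$. Suppose $z\in E^i_\eta$. For each $\alpha=\omega\eta+k$ we have $g(\alpha)=f^i(\alpha)$, and I's play lies in $X^i_{\alpha,f^i(\alpha)}$, so $f_w(\alpha)<f^i(\alpha+1)$. Thus $F(\eta)=F^i(\eta)$. It follows that $[F]_\mu=\alpha_0$ if $z\in D$, and $[F]_\mu=\alpha_1$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{lower3}, $b_{3,m}\ge\theta$. Suppose toward a contradiction that $\pi_x(\zeta)\ge\theta$, where $\zeta<\delta^{M_3(x)}$ is definable from $s_m$. For $\alpha<\theta$, let $P_\alpha$ be the set of $\zeta$-codes with value $\alpha$. Let $R$ be as in Lemma \ref{equal}, and put
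\[
D=\{z\mid z\text{ codes a continuous }e\colon\R\to\R^2\text{ such that }e(z)\notin R\}.
\]
Then $D\in\Gamma_{3,m}$. By Lemmas \ref{approx} and \ref{tracks}, there are $\alpha_0<\alpha_1$ and a continuous $c$ mapping $D$ into $P_{\alpha_0}$ and its complement into $P_{\alpha_1}$. Fix $y_0\in P_{\alpha_0}$, and let $e(z)=(c(z),y_0)$. Then $z\in D$ iff $e(z)\in R$, for every $z$. This is absurd when $z$ codes $e$.
\end{proof}

\begin{corollary}
The least ordinal that is not the length of a sequence of distinct $\Gamma_{3,m}$ sets is $\aleph_{\omega^{\omega^{m+1}}+1}$.
\end{corollary}

\begin{proof}
That ordinal is a cardinal. The initial segments of a prewellorder are distinct sets, so it is at least $\theta$ by \ref{lower3}. Conversely, take a sequence of distinct $\Gamma_{3,m}$ sets. By the main theorem of \cite{Lev}, for each $k$ the terms definable by $\Sigma_k$ formulae form a subsequence of length less than $b_{3,m}=\theta$. Since $\theta=j_\mu(\delta)$ is a cardinal of uncountable cofinality, the whole sequence has length less than $\theta$.
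\end{proof}

\end{document}
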